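\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,geometry,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\BB}{\mathscr B}
\newcommand{\PP}{\mathscr P}
\newcommand{\SSS}{\mathscr S}
\newcommand{\RR}{\mathscr R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Tinv}{\operatorname{T}}
\newcommand{\Sinv}{\operatorname{S}}

\title{Factors of type III and Fej\'er kernels on the prime numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $\PP$ be the set of primes. To a number $\beta\in(0,1]$ and a set $\SSS\subset\PP$ one attaches the ITPFI factor
\begin{equation*}
M_{\beta,\SSS}=\bigotimes_{p\in\SSS}\ (\BB(\ell^2(\N)),\phi(\beta,p)),
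\end{equation*}
the density matrix of the state $\phi(\beta,p)$ having eigenvalues $(1-p^{-\beta})p^{-\beta k}$, $k=0,1,2,\ldots$. For $\SSS=\PP$ these factors come from the KMS states of the Bost--Connes system \cite{BC}. For $\beta=1$ they are group von Neumann algebras: by Blackadar \cite{Bl}, $M_{1,\SSS}$ is isomorphic to the algebra $\RR(P(\SSS))$ generated by the regular representation of the restricted product $P(\SSS)$ of the $ax+b$ groups over $\Q_p$, $p\in\SSS$.

Boca and Zaharescu \cite{BZ} proved two main theorems on the Connes invariants T and S of these factors. We give short proofs of both.

Their separation theorem \cite[Theorem 1.2]{BZ} says that $\Tinv(M_{\beta,\SSS})$ can be made to contain a given countable group while avoiding a given countable subset of its complement. In \S\S 2 and 3 we obtain it in a sharper form.

\begin{thm}\label{thmT}
Given $\beta\in(0,1]$ and a countable subgroup $G$ of $\R$, one can find a set $\SSS$ of density $0$ in $\PP$ with
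\begin{equation*}
\Tinv(M_{\beta,\SSS})=G.
\end{equation*}
In particular, $\Tinv(M_{\beta,\SSS})$ contains $G$ and is disjoint from every set $\Sigma\subset\R\setminus G$.
\end{thm}

The argument in \cite{BZ} builds sets of integers by simultaneous Diophantine approximation and Kronecker's theorem, and lifts them to the primes by the prime number theorem with a remainder term. It also depends on two auxiliary theorems, one on homotheties and one on the passage from $\beta=1$ to $\beta<1$. None of these steps is needed here. We look for a \emph{weight} on $\PP$ instead of a subset. A sum of Fej\'er kernels is such a weight, and taking integer parts of its partial sums turns it into a set. The only arithmetic facts assumed are the Euler product and the continuation of $\zeta$ across the line $\operatorname{Re}z=1$.

For infinite tensor products of $2\times2$ matrices, where eigenvalues and multiplicities are unrestricted, Giordano and Skandalis \cite{GS} realized all countable subgroups of $\R$ as T-groups. Berendschot and Vaes \cite[Theorem C]{BV} realized all almost periodic flows of weights in that class. For the factors $M_{\beta,\SSS}$, exact realization is proved in \cite{BZ} for cyclic $G$; we know of no earlier proof for general countable $G$.

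In \S 4 we deduce the other main result, \cite[Theorem 1.1]{BZ}. Write $R_\lambda$ for the Powers factors and $R_\infty$ for the Araki--Woods factor of type III$_1$.

\begin{thm}\label{thmS}
Fix $\beta\in(0,1]$. Each of the factors $R_\lambda$, $0<\lambda<1$, and $R_\infty$ is isomorphic to $M_{\beta,\SSS}$ for some set $\SSS$ of density $0$ in $\PP$. In addition, $M_{\beta,\PP}\simeq R_\infty$.
\end{thm}

For $\beta<1$ the original proof uses estimates for primes in short intervals $[x,x+x^c]$, $c<1$. We use only the prime number theorem without remainder.

Taking $\beta=1$ gives the following sharpening of \cite[Corollary 1.3]{BZ}.

\begin{cor}\label{corG}
Among the factors $\RR(P(\SSS))$, $\SSS\subset\PP$, every countable subgroup of $\R$ occurs as a {\rm T}-group, and every type {\rm III}$_\lambda$, $0\leqslant\lambda\leqslant1$, occurs.
\end{cor}

Several ingredients are borrowed. Lemma \ref{lemT} is the computation of \cite[Lemma 2.6]{BZ}, which we repeat. Adding up pieces that are small on larger and larger finite parts of $G$ is the scheme of \cite[Theorem 5.12]{BZ}. Lemma \ref{lemzeta} is the classical argument of Hadamard and de la Vall\'ee Poussin. Fej\'er kernels play the role they have in the Bohr--Jessen proof of Kronecker's theorem \cite{BJ}. Recovering a countable group from shrinking neighbourhoods of finite sets is a device from the theory of characterizing sequences; see \cite{BDS} and \cite[\S 4]{Be}. Finally, pairs of primes were used to compute asymptotic ratio sets in \cite{Bl} and \cite{BZ}, and by Neshveyev \cite[\S 2]{Ne}, whose treatment of the full set of primes already needs no remainder term.

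\medskip

{\bf Notation.}
\begin{itemize}
\item[] $p_1<p_2<\ldots$ are the primes, and sums over $p$ are taken in this order;
\item[] $|F|$ is the number of elements of $F$, and $\chi_F$ is its indicator function;
\item[] $\SSS$ has density $0$ in $\PP$ if $|\SSS\cap\{p_1,\ldots,p_n\}|=o(n)$;
\item[] a \emph{weight} is a function $w:\PP\to[0,1]$ with $w(p)\to0$ as $p\to\infty$;
\item[] for a weight $w$ and $t\in\R$, we put
\begin{equation*}
f_w(t)=\sum_{p\in\PP}\frac{w(p)}{p}\,\big(1-\cos(t\log p)\big)\in[0,\infty].
\end{equation*}
\end{itemize}

\section{T-groups and weights on the primes}

In this section we reduce Theorem \ref{thmT} to the construction of a weight. We start from Connes' criterion \cite[Corollaire 1.3.9]{Co}: if $M$ is an ITPFI factor with eigenvalue lists $(\lambda_{\nu,k})_k$, then
\begin{equation}\label{eqConnes}
t\in\Tinv(M)\ \Longleftrightarrow\ \sum_\nu\Big(1-\Big|\sum_k\lambda_{\nu,k}^{1+it}\Big|\Big)<\infty.
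\end{equation}

\begin{lem}\label{lemT}
For $\beta\in(0,1]$, $\SSS\subset\PP$ and $t\in\R$,
\begin{equation*}
t\in\Tinv(M_{\beta,\SSS})\ \Longleftrightarrow\ \sum_{p\in\SSS}\frac{1-\cos(\beta t\log p)}{p^\beta}<\infty.
\end{equation*}
\end{lem}

\begin{proof}
Summing a geometric series, we find that the term of \eqref{eqConnes} indexed by $p$ is $1-r_p$, where $r_p=(1-p^{-\beta})/|1-p^{-\beta(1+it)}|\in(0,1]$. We have $1-r_p\leqslant1-r_p^2\leqslant2(1-r_p)$ and
\begin{equation*}
1-r_p^2=\frac{2p^{-\beta}(1-\cos(\beta t\log p))}{|1-p^{-\beta(1+it)}|^2}.
\end{equation*}
The denominator lies between $(1-2^{-\beta})^2$ and $4$.
\end{proof}

\begin{lem}\label{lemround}
For every $\beta\in(0,1]$ and every weight $w$ there is a set $\SSS$ of density $0$ in $\PP$ such that
\begin{equation*}
\Tinv(M_{\beta,\SSS})=\{t\in\R: f_w(\beta t)<\infty\}.
\end{equation*}
\end{lem}

\begin{proof}
Put $v(p)=w(p)p^{\beta-1}\in[0,1]$ and $V_n=v(p_1)+\ldots+v(p_n)$, with $V_0=0$. Each difference $\lfloor V_n\rfloor-\lfloor V_{n-1}\rfloor$ is $0$ or $1$, so we can define $\SSS$ by
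\begin{equation*}
\chi_\SSS(p_n)=\lfloor V_n\rfloor-\lfloor V_{n-1}\rfloor .
\end{equation*}
Exactly $\lfloor V_n\rfloor$ of the first $n$ primes lie in $\SSS$, and $V_n=o(n)$ because $v(p)\to0$. Moreover, $D(x)=\sum_{p\leqslant x}(\chi_\SSS(p)-v(p))$ satisfies $|D(x)|\leqslant1$. By partial summation,
\begin{equation*}
\sum_{p\leqslant x}\frac{\chi_\SSS(p)-v(p)}{p^z}=\frac{D(x)}{x^z}+z\int_1^x\frac{D(y)}{y^{z+1}}\,dy,
\end{equation*}
which has a finite limit as $x\to\infty$ whenever $\operatorname{Re}z>0$. Taking real parts at $z=\beta$ and $z=\beta(1+it)$, we see that
\begin{equation*}
\sum_{p\in\PP}\Big(\frac{\chi_\SSS(p)}{p^\beta}-\frac{w(p)}{p}\Big)\big(1-\cos(\beta t\log p)\big)
\end{equation*}
converges for every $t\in\R$. Now apply Lemma \ref{lemT}.
\end{proof}

\section{Countable subgroups of $\R$ as T-groups}

For $s>1$ and $t\in\R$ set
\begin{equation*}
Z(s)=\sum_{p\in\PP}\frac1{p^s},\qquad \varphi_s(t)=\frac1{Z(s)}\sum_{p\in\PP}\frac{\cos(t\log p)}{p^s},
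\end{equation*}
so that $\varphi_s(0)=1$. Recall that $\zeta(z)-1/(z-1)$ extends holomorphically to $\operatorname{Re}z>0$ \cite[\S 2.1]{Ti}. The next lemma amounts to the classical fact that $\zeta(1+it)\neq0$, and we include its proof.

\begin{lem}\label{lemzeta}
As $s\downarrow1$, we have $Z(s)\to\infty$, and $\varphi_s\to0$ uniformly on compact subsets of $\R\setminus\{0\}$.
\end{lem}

\begin{proof}
The Euler product gives
\begin{equation}\label{eqEuler}
\big|Z(s)\varphi_s(t)-\log|\zeta(s+it)|\big|\leqslant\sum_p\sum_{j\geqslant2}p^{-j}\leqslant1.
\end{equation}
With $t=0$ this yields $Z(s)=-\log(s-1)+O(1)$. For $t\neq0$ it then yields $\varphi_s(t)\to-m(t)$, where the integer $m(t)\geqslant0$ is the order of vanishing of $\zeta$ at $1+it$. By $\cos2\theta=2\cos^2\theta-1$ and the Cauchy--Schwarz inequality, $2\varphi_s(t)^2\leqslant1+\varphi_s(2t)$. Hence $2m(t)^2\leqslant1-m(2t)\leqslant1$, and $m(t)=0$. Thus, for compact $K\subset\R\setminus\{0\}$, the function $\log|\zeta(s+it)|$ is continuous, and so bounded, on $[1,2]\times K$. Dividing \eqref{eqEuler} by $Z(s)$ finishes the proof.
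\end{proof}

\begin{lem}\label{lemFejer}
Let $F\subset\R$ be finite and $0<\varepsilon<1$. The group generated by $F$ has a non-empty finite subset $E$ with the following property. For every compact set $K\subset\R\setminus E$ there is a weight $w\leqslant\varepsilon$ such that
\begin{equation*}
f_w<\infty\ \text{ on }\R,\qquad f_w<\varepsilon\ \text{ on }F,\qquad f_w>\tfrac12\ \text{ on }K.
\end{equation*}
\end{lem}

\begin{proof}
The group generated by $F$ is isomorphic to $\Z^d$ for some $d\geqslant0$. A sufficiently large cube $\Phi$ in it satisfies
\begin{equation}\label{eqcube}
|\Phi\cap(\Phi+t)|>(1-\varepsilon)|\Phi|,\quad\text{for } t\in F.
\end{equation}
Take $E=\Phi-\Phi$ and, for $s>1$,
\begin{equation*}
w_s(p)=\frac{p^{1-s}}{Z(s)}\cdot\frac1{|\Phi|}\Big|\sum_{g\in\Phi}p^{ig}\Big|^2 .
\end{equation*}
Since $0\leqslant w_s(p)\leqslant p^{1-s}|\Phi|/Z(s)$, for $s$ near $1$ this is a weight bounded by $\varepsilon$, and $f_{w_s}\leqslant2|\Phi|$ on $\R$. Expanding the square and using Lemma \ref{lemzeta}, we get, for every $t\in\R$,
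\begin{equation*}
f_{w_s}(t)=\frac1{|\Phi|}\sum_{g,h\in\Phi}\big(\varphi_s(g-h)-\varphi_s(t+g-h)\big)
\ \longrightarrow\ 1-\frac{|\Phi\cap(\Phi+t)|}{|\Phi|}\quad\text{as } s\downarrow1.
\end{equation*}
On the finite set $F$ the limit is less than $\varepsilon$, by \eqref{eqcube}. On $K$ the limit is $1$, and the convergence is uniform there because the finitely many compact sets $K+g-h$ avoid $0$. So $w=w_s$ has the required properties when $s$ is close enough to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
By Lemma \ref{lemround} it suffices to find a weight $w$ such that $f_w$ is finite exactly on the group $H=\beta G$. Write $H=\{h_1,h_2,\ldots\}$, repetitions being allowed. Let $E_k\subset H$ be the finite set given by Lemma \ref{lemFejer} for $F=\{h_1,\ldots,h_k\}$ and $\varepsilon=2^{-k}$. Choose positive numbers $\delta_k$, decreasing to $0$, such that distinct points of $E_k\cup E_{k+1}$ are at least $2\delta_k$ apart. Let $w_k\leqslant2^{-k}$ be the weight which the lemma provides for the compact set
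\begin{equation*}
K_k=\{t\in[-k,k]:\operatorname{dist}(t,E_k)\geqslant\delta_k\}.
\end{equation*}
The series $w=\sum_{k\geqslant1}w_k$ converges uniformly and is at most $1$, so $w$ is a weight. Also $f_w=\sum_kf_{w_k}$.

Each $f_{w_k}(h_j)$ is finite, and it is less than $2^{-k}$ when $k\geqslant j$. Hence $f_w$ is finite on $H$.

Conversely, suppose that $f_w(t)<\infty$. As $f_{w_k}>\frac12$ on $K_k$, the point $t$ lies in only finitely many $K_k$. So for all large $k$ there is $e_k\in E_k$ with $|t-e_k|<\delta_k$. Then $|e_k-e_{k+1}|<2\delta_k$, which forces $e_k=e_{k+1}$. The sequence $(e_k)$ is eventually constant and tends to $t$, whence $t\in H$.
\end{proof}

\section{The factors $R_\lambda$ and $R_\infty$}

We shall use the same standard facts about an ITPFI factor $M$ as \cite{BZ}. Put $\Sinv^*(M)=\Sinv(M)\cap(0,\infty)$.
\begin{itemize}
\item[(i)] $\Sinv^*(M)$ is a closed subgroup of $(0,\infty)$. It equals $r_\infty(M)\cap(0,\infty)$, where $r_\infty$ is the asymptotic ratio set \cite[Chapter III]{Co}.
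\item[(ii)] If $\mu\in\Sinv^*(M)$ and $t\in\Tinv(M)$, then $\mu^{it}=1$ \cite[Th\'eor\`eme 3.4.1]{Co}.
\item[(iii)] If $\Sinv^*(M)=\lambda^\Z$ with $0<\lambda<1$, then $M\simeq R_\lambda$. If $\Sinv^*(M)=(0,\infty)$, then $M\simeq R_\infty$. In view of (i), this is the classification of Araki and Woods \cite{AW}.
\end{itemize}
We also need a special case of the definition of $r_\infty$ in \cite{AW}. Let $I_1,I_2,\ldots$ be disjoint finite sets of indices, and let $a_n\neq b_n$ be eigenvalues of the product state over $I_n$. If $\sum_na_n=\infty$ and $b_n/a_n\to\lambda$, then $\lambda\in r_\infty(M)$.

\begin{lem}\label{lempairs}
Let $\beta\in(0,1]$, $\lambda\in(0,1)$ and $\tau=2\pi/\log\lambda$. There is a set $\SSS_\lambda$ of density $0$ in $\PP$ such that $\tau\in\Tinv(M_{\beta,\SSS_\lambda})$, and such that $\lambda\in\Sinv^*(M_{\beta,\SSS})$ whenever $\SSS_\lambda\subset\SSS\subset\PP$.
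\end{lem}

\begin{proof}
Put $c=\lambda^{-1/\beta}>1$, and assign to the prime $p=p_n$ the partner
\begin{equation*}
p'=p_{\lceil cn\rceil}.
\end{equation*}
The map $p\mapsto p'$ is injective and $p'>p$. The prime number theorem, in the form $p_n\sim n\log n$, gives $p'/p\to c$. Since $c^{i\beta\tau}=1$, the numbers $\eta_p=|(p')^{i\beta\tau}-p^{i\beta\tau}|$ tend to $0$.

By Theorem \ref{thmT} there is a set $A$ of density $0$ in $\PP$ with $\Tinv(M_{\beta,A})=\tau\Z$. This group is not $\R$, so $\sum_{p\in A}p^{-\beta}=\infty$ by Lemma \ref{lemT}. We can therefore choose disjoint finite sets $A_1,A_2,\ldots\subset A$ with
\begin{equation*}
1\leqslant\sum_{p\in A_k}p^{-\beta}\leqslant2\qquad\text{and}\qquad\eta_p<2^{-k}\ \text{ for } p\in A_k.
\end{equation*}
Go through $\bigcup_kA_k$ in increasing order, keeping each prime unless it is the partner of one already kept. Let $B$ be the set of primes kept. The pairs $\{p,p'\}$, $p\in B$, are then disjoint. Every discarded prime is the partner of a smaller prime in $B$, so $\sum_{p\in B}p^{-\beta}=\infty$.

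Let $\SSS_\lambda$ be the union of these pairs. It has density $0$, since $|\SSS_\lambda\cap[1,x]|\leqslant2|A\cap[1,x]|$. As $|\cos(\beta\tau\log p')-\cos(\beta\tau\log p)|\leqslant\eta_p$, we have
\begin{equation*}
\sum_{p\in\SSS_\lambda}\frac{1-\cos(\beta\tau\log p)}{p^\beta}\leqslant
2\sum_{p\in A}\frac{1-\cos(\beta\tau\log p)}{p^\beta}+\sum_{p\in B}\frac{\eta_p}{p^\beta}<\infty,
\end{equation*}
and Lemma \ref{lemT} gives $\tau\in\Tinv(M_{\beta,\SSS_\lambda})$.

Finally, for $p\in B$ the state $\phi(\beta,p)\otimes\phi(\beta,p')$ has the eigenvalues
\begin{equation*}
a_p=(1-p^{-\beta})(1-(p')^{-\beta})\,p^{-\beta}\qquad\text{and}\qquad b_p=(p/p')^\beta a_p.
\end{equation*}
Here $\sum_{p\in B}a_p=\infty$ and $b_p/a_p\to\lambda$. Thus $\lambda\in r_\infty(M_{\beta,\SSS})$ for every $\SSS\supset\SSS_\lambda$, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
Let $0<\lambda<1$. By Lemma \ref{lempairs} and (ii), the group $\Sinv^*(M_{\beta,\SSS_\lambda})$ contains $\lambda$ and is contained in $\{\mu>0:\mu^{i\tau}=1\}=\lambda^\Z$. So $M_{\beta,\SSS_\lambda}\simeq R_\lambda$ by (iii).

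If $\SSS\supset\SSS_{1/2}\cup\SSS_{1/3}$, then the closed group $\Sinv^*(M_{\beta,\SSS})$ contains $\frac12$ and $\frac13$. Since $\log2/\log3$ is irrational, this group is $(0,\infty)$, and $M_{\beta,\SSS}\simeq R_\infty$. This applies both to $\SSS=\SSS_{1/2}\cup\SSS_{1/3}$, which has density $0$, and to $\SSS=\PP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corG}]
As $\RR(P(\SSS))\simeq M_{1,\SSS}$, only type III$_0$ is not covered by the two theorems. Choose $\SSS$ with $\Tinv(M_{1,\SSS})=\Q$. A semifinite factor has T-group $\R$, so $M_{1,\SSS}$ is of type III, and (ii) gives $\Sinv^*(M_{1,\SSS})=\{1\}$.
\end{proof}

\end{document}
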